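# Symmetric modules over infinite tensor powers: primes, generic categories and Krull–Gabriel dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagpal, Snowden and Yu determined the generic category and the Krull–Gabriel dimension attached to the symmetric primes $(x_i^{s+1})_{i\ge1}$ of $k[x_1,x_2,\dots]$. We do this for every symmetric prime, over every field. More generally, for any finitely generated algebra $A$, we classify the symmetric primes of $A^{\otimes\infty}$, describe their generic categories, and decide exactly when these are locally of finite length.

## 1. Introduction

Let $k$ be a field and $A\neq0$ a finitely generated commutative $k$-algebra. Put $X=\operatorname{Spec}A$ and $R=A^{\otimes\infty}$. The group $\mathfrak S=\bigcup S_n$ permutes the tensor factors, which we call *slots*. Let $\mathfrak S(n)$ be the subgroup fixing $1,\dots,n$. An *$R$-module* is an equivariant module in which every element is fixed by some $\mathfrak S(n)$.

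A proper $\mathfrak S$-stable ideal $\mathfrak p$ is *$\mathfrak S$-prime* if a product of two nonzero $\mathfrak S$-ideals of $R/\mathfrak p$ is nonzero. An $R/\mathfrak p$-module is *torsion* if each element is killed by a nonzero $\mathfrak S$-ideal. The *generic category* $\mathrm{Mod}^{\rm gen}_{R/\mathfrak p}$ is the Serre quotient by the torsion modules.

### Previous results

For $A=k[x]$ and $\mathfrak h_s=(x_i^{s+1})_{i\ge 1}$, Nagpal, Snowden and Yu [NSY] proved that $\mathrm{Mod}^{\rm gen}_{R/\mathfrak h_s}$ is locally of finite length. They found its simple objects, its Grothendieck group, derived generators and, in characteristic $0$, its injectives. They also proved $\operatorname{KGdim}\mathrm{Mod}_{R/\mathfrak h_s}=s$.

Nagpal and Snowden [NS] classified the $\mathfrak S$-primes for $A=\mathbf C[x]$. For several sets of variables, Kummer and Riener [KR] described the invariant ideals that are prime in the ordinary sense. Related generic categories are studied in [SS2] and [Gp]. Both [NS] and [NSY] announce work on general modules, and [NS] announces work on general $A$. I know of no account of that work.

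### New results

A *datum* $\xi=(L,Y,w)$ consists of a field extension $L/k$, a nonempty closed subscheme $Y=\operatorname{Spec}C\subset X_L$, and a tuple $w\in X(L)^n$ with $n\geq0$. Let $\mathrm{ev}_\xi:R\to C^{\otimes_L\infty}$ evaluate the first $n$ slots at $w$ and restrict the others to $Y$. Put
$$\mathfrak p(\xi)=\{f\in R:\mathrm{ev}_\xi(\sigma f)=0\text{ for all }\sigma\in\mathfrak S\}.$$

A *triple* $(K,Y,z)$ consists of:

- a field extension $K/k$;
- a nonempty closed subscheme $Y\subset X_K$ whose smallest field of definition over $k$ is $K$;
- an $S_m$-orbit $z$ of points of the scheme $(X_K\setminus Y)^m$, for some $m\ge0$.

Any $w\in z$ gives a datum over the residue field $K(w)$, and hence an ideal $\mathfrak p(K,Y,z)$.

**Theorem A.** The map $(K,Y,z)\mapsto\mathfrak p(K,Y,z)$ is a bijection from isomorphism classes of triples to $\mathfrak S$-primes of $R$.

For $\mathfrak p=\mathfrak p(K,Y,z)$, put
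$$O=\prod_{w\in z}K(w),\qquad \kappa=O^{S_m},\qquad B=O\rtimes S_m,\qquad \Gamma_n=B\otimes_\kappa\big(\mathcal O(Y_\kappa)^{\otimes_\kappa n}\rtimes S_n\big).$$
Here $\kappa$ is a field and $B$ is a finite-dimensional $\kappa$-algebra.

**Theorem B.** There are exact functors $P:\mathrm{Mod}_{\Gamma_n}\to\mathrm{Mod}^{\rm gen}_{R/\mathfrak p}$, for $n\ge0$, such that the following hold.

1. The generic category is locally of finite length if and only if $Y$ is finite.
2. Every finitely generated object has a finite right resolution by objects that are finitely filtered by $P(W)$'s with $W$ finitely generated.
3. Suppose $Y$ is finite. Then $W\mapsto\operatorname{soc}P(W)$ is a bijection from $\coprod_n\operatorname{Irr}\Gamma_n$ to the simple objects. The $P(W)$ with $W$ simple form a $\mathbf Z$-basis of the Grothendieck group and generate $\mathrm D^b_{\rm fg}$.
4. Suppose $Y$ is finite and Gorenstein and $\operatorname{char}k=0$. Then the indecomposable injectives are the $P(W)$ with $W$ indecomposable injective.

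The ideal $\mathfrak h_s$ corresponds to $K=k$, $Y=\operatorname{Spec}k[x]/(x^{s+1})$ and $m=0$. In that case the $P(W)$ with $W$ simple are the objects $\overline{\mathcal Q}_s(W)$ of [NSY]. So part 2 is new even for $\mathfrak h_s$: it answers [NSY, Question 8.5] affirmatively.

For a nonempty finite $\bar k$-scheme $Y$, let $\tau_y(Y)=\dim\operatorname{soc}\mathcal O_{Y,y}$. Put $e(Y)=0$ if $Y$ has length one, and otherwise
$$e(Y)=\max_{Y'}\big(e(Y')+\tau_y(Y)\big).$$
Here $Y'\subset Y$ runs over the subschemes of colength one, and $y$ is the point where $Y'$ and $Y$ differ.

Embed $X$ in $\mathbf A^d$, and let $\bar X\subset\mathbf P^d$ be its scheme-theoretic closure. A datum $\xi$ with $Y$ finite of length $r$ defines a point of $\mathrm{Hilb}^r(X)\times X^n$. We attach three numbers to it:

- $t(\xi)$ is the dimension of the closure of this point;
- $e^-(\xi)$ is the maximum of $e$ over the $\bar k$-points of this closure;
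- $e^+(\xi)$ is the maximum of $e$ over the $\bar k$-points of the closure of $Y$ in $\mathrm{Hilb}^r(\bar X)$.

For a triple we have $t=\operatorname{trdeg}_k\kappa$.

**Theorem C.** If $\mathfrak p=\mathfrak p(K,Y,z)$ with $Y$ finite, then
$$t+e^-\le\operatorname{KGdim}\mathrm{Mod}_{R/\mathfrak p}\le t+e^+ .$$

I do not determine the dimension when these bounds differ. They agree in the following cases.

**Corollary D.**

1. Let $R=k[x_1,x_2,\dots]$. For every nonzero $\mathfrak S$-prime $\mathfrak p$, the generic category is locally of finite length, and
$$\operatorname{KGdim}\mathrm{Mod}_{R/\mathfrak p}=\operatorname{trdeg}_k\kappa+\operatorname{length}Y-1.$$
Moreover, $\operatorname{KGdim}\mathrm{Mod}_R$ is the ordinal $\omega+\omega$.
2. If $A$ is finite-dimensional, then $\operatorname{KGdim}\mathrm{Mod}_{A^{\otimes\infty}}=e(X_{\bar k})$.
3. Let $\mathfrak p\subset k[x_i,y_i]_{i\geq1}$ be the ideal of sequences in the plane taking at most $r$ values, where $r\ge1$. Then
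$$\operatorname{KGdim}\mathrm{Mod}_{R/\mathfrak p}=2r+\sum_{i=2}^r\Big\lfloor\tfrac{\sqrt{8i+1}-1}2\Big\rfloor.$$

### Borrowed ideas

Section 2 adapts Martindale's extended centroid [Mar], guided by the total Grassmannian of [SS2]. Section 3 adapts tools from the theory of FI-modules: the derivative and its adjoint [Dj, Gan], the shift argument for saturation [Dj, Nag], and the homological test for semi-induced modules [LY, Ram]. Localizing along a stratum, as in Section 4, appears in [NS]. Standard facts on Serre quotients are from [Gab, Ch. III].

## 2. Disjoint products

Put $\mathbf A(S)=A^{\otimes S}$ for a finite set $S$. An *$\mathbf A$-module* is a functor $M$ on finite sets and injections, with compatible $\mathbf A(S)$-module structures on the $M(S)$. Finitely generated $\mathbf A$-modules are noetherian [NR, §6].

The functor $\Theta M=\varinjlim M([n])$ is exact. Its right adjoint $V\mapsto(V^{\mathfrak S(n)})_n$ has invertible counit. So $\Theta$ identifies $\mathrm{Mod}_R$ with $\mathrm{Mod}_{\mathbf A}/\ker\Theta$, by [Gab, III, Prop. 5].

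For $f\in\mathbf A(T)$ and $x\in M(S)$, let $f*x\in M(T\sqcup S)$ be the product of their images. Put
$$[a_1,\dots,a_r]=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(r)}.$$
This tensor is nonzero exactly when the $a_i$ are linearly independent. We have Cramer's rule:
$$\sum_i a_i*x_i=0\quad\Longrightarrow\quad[a_1,\dots,a_r]*x_i=0\text{ for all }i.\tag{2.1}$$
For $i=1$, multiply the relation by $a_2\otimes\dots\otimes a_r$ and antisymmetrize.

A proper ideal $\mathfrak q\subset\mathbf A$ is *$*$-prime* if $f*g\in\mathfrak q$ implies $f\in\mathfrak q$ or $g\in\mathfrak q$. Consider the modules $M$ with $\mathfrak q*M=0$. An element $x$ of such a module is *torsion* if $f*x=0$ for some $f\notin\mathfrak q$. Let $\mathcal G(\mathfrak q)$ be the Serre quotient by the torsion modules.

Let $I\subset A_K$ be an ideal, $C=A_K/I$, and $\mathbf C(S)=C^{\otimes_KS}$. Then $\mathfrak q(K,I)=\ker(\mathbf A\to\mathbf C)$ is $*$-prime. Choose elements of $A$ that form a basis of $C$. The coordinates of all elements of $A$ in this basis generate the smallest field of definition of $I$. We call $(K,I)$ *minimal* if this field is $K$.

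**Proposition 2.1.** Isomorphism classes of minimal pairs correspond bijectively to $*$-primes. For a minimal pair, put $D=\mathbf A/\mathfrak q\subset\mathbf C$. Then
$$\text{for each }c\in K\text{ there is }0\ne g\in D\text{ with }cg\in D.\tag{2.2}$$

*Proof.* The elements $c$ satisfying (2.2) form a subfield, since $*$-products give common denominators. If $a\in A$ equals $\sum c_ia_i$ in $C$, with the $a_i$ in the chosen basis, then $[a,a_2,\dots,a_r]=c_1[a_1,\dots,a_r]$. This proves (2.2).

*Existence.* Let $\mathfrak q$ be $*$-prime and $D=\mathbf A/\mathfrak q$. Then $D$ is simple in $\mathcal G(\mathfrak q)$, so its endomorphism ring $K$ is a division ring. Elements of $K$ are represented by maps $\phi$ from nonzero ideals of $D$ to $D$. Such maps satisfy $\phi(f)*g=f*\phi(g)$ and
$$\phi\psi(f*g)=\phi(f)*\psi(g)=\psi\phi(f*g).$$
So $K$ is a field.

For $x=\sum\phi_j\otimes f_j\in K\otimes\mathbf A(S)$, put $x\langle g\rangle=\sum\phi_j(g)*f_j$, where $g\neq0$ lies in a sufficiently small nonzero ideal. Since $x\langle g\rangle*g'=g*x\langle g'\rangle$, the vanishing of $x\langle g\rangle$ does not depend on $g$. The $x$ for which it vanishes form an ideal $J\subset K\otimes\mathbf A$ with $J\cap\mathbf A=\mathfrak q$. Put $I=J([1])$.

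We claim that if $a_1,\dots,a_r\in A$ are $K$-independent modulo $I$, then $\sum a_j*f_j=0$ in $D$ forces all $f_j=0$. Take a counterexample with $r$ minimal. The relations $(f_j)$ form a submodule of $D^r$, which projects injectively to the first coordinate. Hence $f_j=\phi_j(f_1)$ for some $\phi_j\in K$ with $\phi_1=1$. Then $\sum\phi_j\otimes a_j\in I$, a contradiction.

Modulo $I$ in the first slot, any element of $J([1]\sqcup S)$ has the form $\sum a_j\otimes x_j$ with such $a_j$. The claim gives $x_j\in J(S)$. By induction, $I$ generates $J$, so $\mathfrak q=\mathfrak q(K,I)$. Passing to the smallest field of definition does not change this ideal.

*Uniqueness.* Start with a minimal pair $(K,I)$. By (2.2), multiplication embeds $K$ in $\operatorname{End}_{\mathcal G(\mathfrak q)}(D)$. This embedding is onto, because $\phi(g)\otimes g=g\otimes\phi(g)$ in $\mathbf C$ forces $\phi(g)\in Kg$. So the construction above recovers $(K,I)$. ∎

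**Lemma 2.2.** Let $G:\mathcal A'\to\mathcal A$ be an exact functor with a left adjoint $F$, and let $\mathcal T\subset\mathcal A$ be a Serre subcategory. If the unit has kernel and cokernel in $\mathcal T$, then $G$ induces an equivalence $\mathcal A'/G^{-1}\mathcal T\simeq\mathcal A/\mathcal T$.

*Proof.* By naturality of the unit, $F$ preserves the morphisms that are inverted in the quotients. So the adjunction descends. Its unit is invertible, and the triangle identity shows that its counit is too. ∎

**Proposition 2.3.** Let $(K,I)$ be minimal and $\mathfrak q=\mathfrak q(K,I)$. Restriction of scalars identifies $\mathcal G(\mathfrak q)$ with the category of $\mathbf A_K$-modules satisfying $I*M=0$, modulo torsion.

*Proof.* By (2.2), the two notions of torsion agree. The left adjoint of restriction is $M\mapsto M_K/(I*M_K)$, and (2.2) shows that the unit has torsion cokernel.

Suppose $x$ lies in the kernel of the unit. Write $1\otimes x=\sum_i y_i*x_i$, with $y_i=\sum_jc_{ij}\otimes a_{ij}\in I$ and $x_i\in M$. Choose $0\ne g\in D$ with all $c_{ij}g\in D$. Applying the map $c\otimes x'\mapsto(cg)*x'$ gives
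$$g*x=\sum_i\Big(\sum_j(c_{ij}g)*a_{ij}\Big)*x_i=0.$$
Now apply Lemma 2.2. ∎

## 3. Structure of the quotient category

In this section $A$ is a finitely generated algebra over a field $K$, $C=A/I\neq0$, and $B$ is a finite-dimensional $K$-algebra. Let $\mathcal M$ be the category of $\mathbf A$-modules with $I*M=0$ and a commuting $B$-action. Let $\mathcal G$ be its quotient by the torsion modules.

Put $\Gamma_n=B\otimes(A^{\otimes n}\rtimes S_n)$. The functor $M\mapsto M([n])$ has the exact left adjoint
$$P(W)(S)=\bigoplus_{T\subset S,\ |T|=n}W(T)\otimes\mathbf C(S\setminus T),$$
where $W(T)$ is the $\Gamma_n$-module $W$ transported to $T$. The modules $P(W)$ are torsion-free. A module is *semi-induced* if it has a finite filtration by such modules.

Let $\Sigma^nM(S)=M([n]\sqcup S)$. Let $\Delta M$ be the cokernel of the map $C\otimes M\to\Sigma M$ given by $c\otimes x\mapsto c*x$. By (2.1), the kernel of this map is torsion. So
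$$0\to C\otimes M\to\Sigma M\to\Delta M\to0$$
is exact in $\mathcal G$, and by the snake lemma **$\Delta$ is an exact functor on $\mathcal G$**.

The module $\Delta^nM$ carries a commuting $\Gamma_n$-action. Its value on $S$ is the quotient of $M([n]\sqcup S)$ by the subspaces $C*M(([n]\setminus i)\sqcup S)$, for $i\in[n]$.

We say that $\deg M\le n$ if $\Delta^{n+1}M=0$ in $\mathcal G$. This condition defines a Serre subcategory. For a $\Gamma_n$-module $W$ we have $\Delta^nP(W)=W\otimes\mathbf C$ and $\Delta^{n+1}P(W)=0$. So finitely generated objects have finite degree.

**Lemma 3.1.** We have $\operatorname{Ext}^i_{\mathcal M}(M,P(W))=\operatorname{Ext}^i_{\mathcal G}(M,P(W))$ for all $M$ and all $i\geq0$.

*Proof.* The functor $\Sigma$ preserves injectives, since it has the exact left adjoint
$$N\mapsto\Big(S\mapsto\bigoplus_{s\in S}A\otimes N(S\setminus s)\Big).$$
It is exact and commutes with the torsion submodule functor $\mathrm{tor}$. Hence it commutes with $\mathrm R^i\mathrm{tor}$.

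For $0\ne f\in\mathbf C([d])$, the map $f*:P(W)\to\Sigma^dP(W)$ is split injective, because $C^{\otimes d}\otimes P(W)$ is a summand of $\Sigma^dP(W)$. Computing with an injective resolution, we see that $f*$ is injective on $\mathrm R^i\mathrm{tor}(P(W))$. This module is torsion, so it vanishes for every $i\ge0$.

It follows that the minimal injective resolution of $P(W)$ is torsion-free. A torsion-free injective remains injective in $\mathcal G$, and has the same morphisms into it there. ∎

**Proposition 3.2.** There is an exact functor $\mathrm{top}_n$ from objects of degree $\le n$ to $\Gamma_n$-modules, with $\Delta^nM\cong\mathrm{top}_n(M)\otimes\mathbf C$. It preserves finite generation. There is a map $\eta:M\to P(\mathrm{top}_nM)$ whose kernel and cokernel have degree $<n$. For a $\Gamma_n$-module $W$, no nonzero subobject of $P(W)$ has degree $<n$.

*Proof.* First forget $B$, and let $N$ be torsion-free of degree $\le0$. Then $C^{\otimes d}\otimes N\to\Sigma^dN$ is injective with torsion cokernel.

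Let $x\in N([d])$. The map $\mathbf C\to\Sigma^dN$, $h\mapsto x*h$, sends some nonzero principal ideal $(g)$ into a finite sum $\bigoplus_j f_j\otimes N$. Let $\phi_j:(g)\to N$ be its components. Then $x*g=\sum\phi_j(f_j*g)$. Thus, in $\mathcal G$, the object $N$ is a sum of images of the simple object $\mathbf C$. So $N\cong W\otimes\mathbf C$ for a vector space $W$.

Apply this to $\Delta^nM$. By Lemma 3.1, the isomorphism comes from a module map $\theta:\Delta^nM\to W\otimes\mathbf C$, and the $\Gamma_n$-action transfers to $W$. Put $\mathrm{top}_nM=W=\operatorname{Hom}(\mathbf C,\Delta^nM)$. This functor is exact, because $\Delta$ is exact and, with $B$ forgotten, objects of degree $\leq0$ are semisimple.

Define the $T$-component of $\eta$ on $M(S)=M(T\sqcup(S\setminus T))$ to be $\theta$. This is compatible with inclusions $S\subset S'$. Indeed, for $T\not\subset S$, the image of $M(S)$ is killed in the corresponding quotient $\Delta^nM$. We have $\Delta^n\eta=\theta$, so the kernel and cokernel of $\eta$ have degree $<n$.

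If $M$ is finitely generated, then $\eta$ lands in $P(W')$ for some finitely generated $W'\subset W$. Applying $\mathrm{top}_n$ gives $W'=W$.

Finally, any map $\eta':M\to P(W)$ is recovered from $\Delta^n\eta'$ by the same formula. So it vanishes if $\Delta^nM$ is torsion. ∎

**Proposition 3.3.** A finitely generated object $M$ of degree $\le n$ has a resolution $0\to M\to F^0\to\dots\to F^n\to0$ in $\mathcal G$, with each $F^i$ finitely generated and semi-induced.

*Proof.* Put $H(F)=F/(C*F)$. The $P(\Gamma_d)$ are projective generators of $\mathcal M$, and $\mathrm L_iH(P(W))=0$ for $i>0$.

We first show that a finitely generated $F$ with $\mathrm L_1H(F)=0$ is semi-induced. Let $d$ be the largest size of a set on which $H(F)$ is nonzero. Let $F'\subset F$ be generated by the values on smaller sets. There is an exact sequence
$$0\to N\to P(W)\to F/F'\to0,\qquad W=(F/F')([d]).$$
The module $H(N)=\mathrm L_1H(F/F')$ lives in sizes $>d$. It embeds in $H(F')$, which lives in sizes $<d$. Thus $N=0$. Then $\mathrm L_1H(F')=0$, and we conclude by induction on $d$.

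By Lemma 3.1, the triangulated subcategory of $\mathrm D^b(\mathcal M)$ generated by the $P(W)$ embeds fully faithfully in $\mathrm D^b(\mathcal G)$. In $\mathrm D^b(\mathcal G)$, the object $M$ is an iterated extension of $\ker\eta$, $P(\mathrm{top}_nM)$ and $(\operatorname{coker}\eta)[-1]$. By induction on $n$, it is therefore the image of some $Z\in\mathrm D^b(\mathcal M)$ that is an iterated extension of objects $P(W)[-i]$, with $0\le i\le n$ and $W$ finitely generated.

Both $Z$ and $\mathrm LH(Z)$ have cohomology only in degrees $0,\dots,n$. Represent $Z$ by a complex $Q^\bullet$ of finitely generated free modules in degrees $\leq n$. Put $F^0=\operatorname{coker}(Q^{-1}\to Q^0)$ and $F^i=Q^i$ for $i>0$. Then $\mathrm L_1H(F^0)=\mathrm H^{-1}(\mathrm LH(Z))=0$, so $F^0$ is semi-induced. ∎

**Proposition 3.4.** Suppose $A$ is finite-dimensional. Then $\mathcal G$ is locally of finite length, and the assertions of Theorem B(3) hold for $\mathcal G$.

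*Proof.* Let $c_1,\dots,c_r$ be a basis of $C$, and put $\delta=[c_1,\dots,c_r]$. For $x\in M(\{0\}\sqcup S)$, let $\partial x$ be the antisymmetrization of $x*(c_1\otimes\dots\otimes c_r)$ in the slots $0,\dots,r$. Since $\bigwedge^{r+1}C=0$, this defines a natural map $\partial:\Delta M\to\Sigma^{r+1}M$.

Modulo terms with an element of $C$ in slot $0$, we have $\partial x=x*\delta$. So $\delta$ kills $\ker\partial$. Iterating gives a natural map
$$\partial^n:\Delta^nM\to\Sigma^{n(r+1)}M$$
with torsion kernel. Hence a torsion-free module has degree $<n$ exactly when $\partial^n=0$ on it. In particular, if all $M/N_i$ are torsion-free of degree $<n$, then so is $M/\bigcap N_i$.

We prove finite length by induction on the degree $n$. Take a descending chain $N_i$ in a finitely generated object. The finite-dimensional spaces $\mathrm{top}_nN_i$ stabilize, so we may assume that all $N_1/N_i$ have degree $<n$. Represent the $N_i$ by submodules of $N_1$ with torsion-free quotient. Then $N_1/\bigcap N_i$ has degree $<n$, and hence finite length. So the chain stabilizes.

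Let $W$ be simple. Every nonzero subobject of $P(W)$ has $\mathrm{top}_n$ equal to $W$. So $\operatorname{soc}P(W)$ is simple, it determines $W$, and the quotient by it has lower degree. Conversely, a simple object $M$ of degree exactly $n$ embeds in $P(\mathrm{top}_nM)$. For $W'\subset\mathrm{top}_nM$, the subobject $\eta^{-1}P(W')$ has top $W'$. So $\mathrm{top}_nM$ is simple.

The statements about the Grothendieck group and derived generation now follow by induction on degree. ∎

## 4. Proofs of Theorems A and B

We return to an algebra $A$ over $k$. For a datum $\xi=(L,Y,w)$, let $L_w$ be $L$ with $A^{\otimes n}$ acting through $w$. Let $\operatorname{Ind}L_w$ be the induced module over $A^{\otimes n}\rtimes S_n$. Put $P(\xi)=P(\operatorname{Ind}L_w)$, so that
$$P(\xi)(S)=\bigoplus_{\iota:[n]\hookrightarrow S}\mathcal O(Y)^{\otimes_L(S\setminus\iota[n])}.$$
This module can be formed over any field of definition of $Y$ contained in $L$.

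**Lemma 4.1.** Every nonzero submodule of $\Theta P(\xi)$ has annihilator $\mathfrak p(\xi)$. In particular, $\mathfrak p(\xi)$ is $\mathfrak S$-prime.

*Proof.* The ring $R$ acts on the summands through the translates of $\mathrm{ev}_\xi$, so $\mathfrak p(\xi)$ acts by zero.

Let $x\neq0$ and $f\notin\mathfrak p(\xi)$. After translating each of them, we may assume that $x$ has a nonzero component at the standard inclusion $\iota$, and that $\mathrm{ev}_\xi(f)\ne0$. Move $f$ by $\mathfrak S(n)$ so that these two tensors involve disjoint slots. Then $fx\ne0$. ∎

**Lemma 4.2.** A finitely generated $A_K^{\otimes n}\rtimes S_n$-module $W$ has a finite filtration whose factors embed in modules $\operatorname{Ind}L_w$ with $w\in\operatorname{Supp}W$.

*Proof.* It suffices to find one nonzero submodule of this kind. The ring is finite over the noetherian central subring $Z=(A_K^{\otimes n})^{S_n}$. Choose $\mathfrak z$ maximal among the annihilators in $Z$ of nonzero elements. Let $W_1\subset W$ be the submodule killed by $\mathfrak z$.

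Then $W_1$ embeds in the finite-dimensional module $W_1\otimes_Z\operatorname{Frac}(Z/\mathfrak z)$. Take a simple submodule $U$ of the latter, and a simple quotient $L_w$ of $U$ over $A_K^{\otimes n}\otimes_Z\operatorname{Frac}(Z/\mathfrak z)$. Since induction and coinduction agree, $U$ embeds in $\operatorname{Ind}L_w$. The required submodule is $U\cap W_1$. ∎

**Theorem 4.3.** Every finitely generated $\mathbf A$-module has a finite filtration each of whose factors either lies in $\ker\Theta$ or embeds in some $P(\xi)$.

*Proof.* Again it suffices to find one nonzero submodule of this kind. Choose $x\ne0$ such that $\mathfrak q=\{f:f*x=0\}$ is maximal. Then $\mathfrak q$ is $*$-prime, say $\mathfrak q=\mathfrak q(K,I)$ with $(K,I)$ minimal. The submodule $N$ generated by $x$ satisfies $\mathfrak q*N=0$ and is torsion-free.

If $I=(1)$, then $\Theta N=0$. Otherwise, use Proposition 2.3 and pass to a nonzero subobject of $N$ of least degree. By Proposition 3.2, it embeds in $P(W)$, where $W$ is its top. By Lemma 4.2, a smaller nonzero subobject embeds in some $P(\xi)$. Since $N$ and $P(\xi)$ are torsion-free, this embedding is represented by an injective map from a nonzero submodule of $N$. ∎

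### Proof of Theorem A

*Surjectivity.* Let $\mathfrak p$ be $\mathfrak S$-prime. Every nonzero submodule of $R/\mathfrak p$ has annihilator $\mathfrak p$. So $\mathfrak p=\mathfrak p(\xi)$ for some $\xi$, by Theorem 4.3 and Lemma 4.1.

Extending $L$ does not change $\mathfrak p(\xi)$. Neither does deleting an entry $w_i$ that lies on $Y$: evaluation at $w_i$ factors through restriction to $Y$, and any given $f$ can be moved off slot $i$. So $\mathfrak p$ comes from a triple.

*Injectivity.* Let $\mathfrak p=\mathfrak p(K,Y,z)$. Let $I$ be the ideal of $Y$, and put $\mathfrak q=\mathfrak q(K,I)$. Let $\mathfrak p_K\subset R_K$ be the $\mathfrak S$-prime given by the same datum over the ground field $K$. Then $\mathfrak p=\mathfrak p_K\cap R$. We need two facts.

**(i)** A $*$-product of $m+1$ elements of $\ker(\mathbf A_K\to\mathbf C)$ lies in $\mathfrak p_K$. Indeed, in any translate, one factor avoids the first $m$ slots.

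**(ii)** There is $u\in\mathfrak q^{*m}$ such that $u*g\notin\mathfrak p$ for all $g\notin\mathfrak q$. To see this, choose $a_i\in I$ with $a_i(w_i)\ne0$. By (2.2), there are nonzero $g_i\in\mathbf C(T_i)$ such that $a_i\otimes g_i\in A_K\otimes_K\mathbf C(T_i)$ lifts to an element $u_i$ of $\mathbf A$. Then $u_i\in\mathfrak q$, and $u=u_1*\dots*u_m$ works.

We have $\mathfrak p\cap\mathbf A(S)\subset\mathfrak q(S)$. So, by (i), $\mathfrak q$ consists of the elements that have a $*$-power in $\mathfrak p$. Thus $\mathfrak p$ determines $(K,I)$, by Proposition 2.1. By (i) and (ii), it also determines $m$.

Let $x=\sum c_j\otimes f_j\in R_K$. Choose $g\notin\mathfrak q$ and $g_j$ in $\mathbf A$ with $g_j=c_jg$ in $\mathbf C$. For $u\in\mathfrak q^{*m}$, fact (i) gives
$$c_j(u*g)\equiv u*g_j\pmod{\mathfrak p_K}.\tag{4.1}$$
By (ii) and the primality of $\mathfrak p_K$, we have $x\in\mathfrak p_K$ if and only if $\sum_j\sigma(u*g_j)f_j\in\mathfrak p$ for all $u\in\mathfrak q^{*m}$ and all $\sigma$. So $\mathfrak p$ determines $\mathfrak p_K$.

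Finally, the ideal $\mathfrak p_K\cap A_K^{\otimes m}$ cuts out the closure of $z$ in $(X_K\setminus Y)^m$. This determines $z$. ∎

**Theorem 4.4.** The category $\mathrm{Mod}^{\rm gen}_{R/\mathfrak p}$ is equivalent to the category $\mathcal G$ of Section 3, formed with ground field $\kappa$, with $A=C=\mathcal O(Y_\kappa)$, and with $B=O\rtimes S_m$.

*Proof.* *Step 1: extend scalars.* Put $E=R/\mathfrak p\subset E'=R_K/\mathfrak p_K$. By (4.1), each element of $E'/E$ is killed by a nonzero $\mathfrak S$-ideal of $E$. So the modules $\operatorname{Tor}^E_i(E'/E,M)$ are torsion, and $M\to E'\otimes_EM$ has torsion kernel and cokernel. Since $\mathfrak p_K$ is $\mathfrak S$-prime, it also follows that every nonzero $\mathfrak S$-ideal of $E'$ meets $E$ nontrivially. By Lemma 2.2, the generic categories of $E$ and $E'$ are equivalent.

*Step 2: localize.* Put $G=S_m\times\mathfrak S(m)$ and $E''=O\otimes_K\mathcal O(Y)^{\otimes_K\infty}$. Let $\pi=(\mathrm{ev}_w)_{w\in z}:E'\to E''$. Let $\Omega\subset A_K^{\otimes m}$ be the set of elements that vanish at no point of $z$.

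By prime avoidance, choose $s\in\Omega\cap I^{\otimes m}$. Then $\pi(\sigma s)=0$ for $\sigma\notin G$, so $s$ kills $\ker\pi$. Also $\Omega^{-1}A_K^{\otimes m}\to O$ is onto. Hence $\Omega^{-1}E'=E''$.

So $M\mapsto\Omega^{-1}M$ is an exact functor to smooth $G$-equivariant $E''$-modules. Its right adjoint sends $N$ to the smooth vectors of $\prod_{\sigma\in\mathfrak S/G}\sigma N$. The element $s$ kills every factor except $N$, so the counit is invertible. Thus localization is a Serre quotient functor.

Localization takes torsion modules to torsion modules, where torsion over $E''$ is defined using $G$-ideals. Conversely, let $M$ be finitely generated with $\Omega^{-1}M$ torsion. The sets $\mathfrak S(a)\backslash\mathfrak S/\mathfrak S(b)$ are finite, so $M$ is generated by finitely many $G$-orbits. Hence some $f\in E'$ with $\pi(f)\neq0$ kills $\Omega^{-1}M$.

For the same reason, the $G$-submodule generated by $fM$ is generated by finitely many $G$-orbits. It is therefore killed by some $S_m$-invariant $s'\in\Omega$. Then $s'f\ne0$ kills $M$, so $M$ is torsion.

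*Step 3: identify the result.* A $G$-equivariant $E''$-module is the same as a $C^{\otimes_\kappa\infty}$-module with a commuting $B$-action, where $C=\mathcal O(Y_\kappa)$.

Suppose a $G$-ideal contains $\sum b_j\otimes f_j$, with $0\neq b_j\in O$ and the $f_j$ independent over $\kappa$. The proof of (2.1), applied to blocks of slots, shows that it contains $b_1\otimes[f_1,\dots,f_r]$. The $S_m$-conjugates of $b_1$ generate the unit ideal of $O$. So the ideal contains $1\otimes[f_1,\dots,f_r]$. Thus torsion over $E''$ is the same as torsion over $C^{\otimes\infty}$.

Under $\Theta$, this agrees with torsion in Section 3. If all translates of $f$ kill the image of $x\in M([d])$, then $(f\otimes1\otimes\dots\otimes1)*x=0$. Conversely, if $f*x=0$, then every translate of $f^{*(d+1)}$ kills the image of $x$. ∎

### Proof of Theorem B

Theorem 4.4 and Propositions 3.3 and 3.4 give parts 2 and 3, and finite length when $Y$ is finite. If $Y$ is infinite, then $C$ has an infinite strictly descending chain of ideals $J_i$. The $P(B\otimes J_i)$ form such a chain in $P(\Gamma_1)$. This proves part 1.

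For part 4, write $\Gamma_n=O_n\rtimes(S_m\times S_n)$, where $O_n=O\otimes_\kappa C^{\otimes n}$ is self-injective. In characteristic $0$, a $\Gamma_n$-module $W$ is injective if and only if it is projective over $O_n$. In that case $P(W)([d])$ is projective over $O_d$ for every $d$. By Lemma 3.1, for any $\Gamma_d$-module $W'$,
$$\operatorname{Ext}^i_{\mathcal G}(P(W'),P(W))=\operatorname{Ext}^i_{\Gamma_d}\big(W',P(W)([d])\big)=0\qquad(i>0).$$

Dimension shifting along the resolution of Proposition 3.3 gives $\operatorname{Ext}^1_{\mathcal G}(M,P(W))=0$ for all finitely generated $M$. So $P(W)$ is injective. If $W$ is indecomposable, then by Proposition 3.2 every nonzero subobject of $P(W)$ contains $\operatorname{soc}P(\operatorname{soc}W)$. These $P(W)$ are therefore the injective hulls of all the simple objects. ∎

The Gorenstein hypothesis cannot be dropped, since $\operatorname{Ext}^1_{\mathcal G}(P(W'),P(\Gamma_0))=\operatorname{Ext}^1_{\Gamma_1}(W',\Gamma_1)$ for every $\Gamma_1$-module $W'$.

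## 5. Krull–Gabriel dimension

Put $\dim0=-1$. A noetherian object $M$ has $\dim M\le\alpha$ if, in every descending chain of subobjects, all but finitely many factors have dimension $<\alpha$. The dimension of an extension is the maximum of the dimensions of its two ends. The Krull–Gabriel dimension of a locally noetherian category is the supremum of the dimensions of its noetherian objects. For an $\mathbf A$-module $N$, we write $\dim N=\dim\Theta N$.

Put $h=t+e^+$. This function is defined on all points of $\mathrm{Hilb}^r(\bar X)\times X^n$, and it strictly decreases under proper specialization.

### Containments of primes

**Lemma 5.1.** Let $\xi=(L,Y,w)$ and $\xi'=(L',Y',w')$ be data over algebraically closed fields. Suppose $Y$ has finite length $r$ and $\mathfrak p(\xi)\subset\mathfrak p(\xi')$. Then there exist

- a tuple $v$ whose entries are entries of $w$ or points of $Y$, and
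- a scheme $Y''\in\mathrm{Hilb}^r(\bar X)(L')$ containing $Y'$,

such that $(Y'',w')$ is a specialization of $(Y,v)$.

*Proof.* Let $n$ and $n'$ be the lengths of $w$ and $w'$, and put $\Lambda=A^{\otimes n'}$. There are finitely many candidates $v$. For each, let $\mathfrak q(Y,v)$ be the kernel of $\Lambda\otimes\mathbf A\to\mathbf C$, where $\Lambda$ is evaluated at $v$.

*Step 1: we have $\mathfrak q(Y,v)\subset\mathfrak q(Y',w')$ for some $v$.* Suppose not, and choose $f_v\in\mathfrak q(Y,v)\setminus\mathfrak q(Y',w')$ for each $v$. Let $f$ be the product of the $f_v$, placed so that they share the $n'$ slots of $\Lambda$ and no others. Let $F$ be a product of $N$ copies of $f$, placed in the same way. Then $\mathrm{ev}_{\xi'}(F)\ne0$.

On the other hand, $\mathrm{ev}_\xi\circ\sigma$ maps $\Lambda$ to an algebra $C^{\otimes j}$ with $j\le n'$, and each point of this algebra gives a candidate $v$. At least $N-n$ copies of $f$ have all their other slots restricted to $Y$. These copies map into the ideal generated by the nilradical of $C^{\otimes j}$. So $F\in\mathfrak p(\xi)$ once $N\ge n+r^{n'}$, a contradiction.

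*Step 2: reformulation.* Fix such a $v$. Let $U$ be the space of forms of a large degree on $\mathbf P^d$. For every subscheme $Y''$ of length $r$, the forms in $U$ vanishing on $Y''$ have codimension $r$ and cut out $Y''$. Dehomogenization maps $U$ to $A$.

Choose functionals $\phi_1,\dots,\phi_s$ on $C'=\mathcal O(Y')$, with $s\geq2$, that are jointly injective on the image of $U_{L'}$. Put $V=U^{\oplus s}$ and $\rho=rs$. The $\phi_i$ define a nonzero functional $\phi$ on $V_{L'}$. Let $V_0$ be its kernel.

Each $Y''$ gives a quotient $Q_{Y''}$ of $V$ of rank $\rho$. If $V_0\to Q_{Y''}$ is not onto, then $\phi$ factors through $Q_{Y''}$, and so $Y'\subset Y''$. Suppose, for a contradiction, that $V_0\to Q_{Y''}$ is onto whenever $(Y'',w')$ is a specialization of $(Y,v)$.

*Step 3: a finiteness argument.* Let $D(S)$ be the image of $\Lambda\otimes V^{\otimes S}$ in $Q_Y^{\otimes S}$. Let $E_j\subset D([j\rho])$ be the $\Lambda$-span of the $j$-fold $*$-products of determinants $[v_1,\dots,v_\rho]$. Then $\bigoplus E_j$ is the homogeneous coordinate ring of the closure of $(Q_Y,v)$ in the Plücker embedding. Since $\mathrm{Hilb}^r(\bar X)$ is proper, this closure is the image of the closure of $(Y,v)$.

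Let $\Lambda'$ be the localization of $\Lambda\otimes_kL'$ at $w'$. Write $D'$ and $E'_j$ for the base changes along the flat map $\Lambda\to\Lambda'$. By our supposition, the determinants with entries in $V_0$ have no common zero on the fibre over $w'$. The Nullstellensatz and Nakayama's lemma give
$$E'_j=[V_0,\dots,V_0]*E'_{j-1}\qquad\text{for some }j\geq1.$$

Expanding the identity $[v_0,v_1,\dots,v_\rho]=0$ along one slot now gives $V*E'_j\subset V_0*E'_j$. Therefore the ideal $\mathfrak d=D'*E'_j$ is finitely generated under $*$-multiplication by $V_0$. In other words, it is a finitely generated $\mathrm{FI}_b$-module over $\Lambda'$, where $b=\dim V_0$. Its shifts are then finitely generated too. Finitely generated $\mathrm{FI}_b$-modules over a noetherian ring are noetherian [SS1, §7.1].

Multiplication by a nonzero element of $E_j$ is injective on $D$. By flatness, it embeds $D'$ in $\Sigma^{j\rho}\mathfrak d$. So $D'$ is a finitely generated $\mathrm{FI}_b$-module, and $D'/(V_0*D')$ vanishes on large sets. But by Step 1, $\phi^{\otimes S}$ defines a nonzero functional on $(D'/(V_0*D'))(S)$ for every $S$. This is a contradiction. ∎

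**Proposition 5.2.** Suppose $\mathfrak p(\xi)\subset\mathfrak p(\xi')$ and $Y$ is finite. Then $Y'$ is finite and $h(\xi')\le h(\xi)$. If equality holds, then $Y$ and $Y'$ define the same $*$-prime.

*Proof.* Extend the fields and use the notation of Lemma 5.1. Then
$$h(Y'',w')\le h(Y,v)\le h(\xi),$$
and the first inequality is strict for a proper specialization. So it suffices to prove $h(Y_1,w')<h(Y_2,w')$ whenever $Y_1\subset Y_2$ has colength one.

Let $Z$ be the closure of $(Y_1,Y_2)$ in the product of the two Hilbert schemes of $\bar X$. It consists of nested pairs, and it surjects onto the closures of $Y_1$ and of $Y_2$. Choose $(Y_1^0,Y_2^0)\in Z(\bar k)$ with $e(Y_1^0)=e^+(Y_1)$. Let $y$ be the point where these two schemes differ, and put $\tau=\tau_y(Y_2^0)$. Then
$$e^+(Y_2)\ge e^+(Y_1)+\tau.$$

Near the chosen point, the fibre of $Z$ over $Y_2^0$ lies in the space $\mathbf P^{\tau-1}$ of lines in the socle. By semicontinuity, the generic fibre has dimension at most $\tau-1$. Hence $t(Y_1,w')\le t(Y_2,w')+\tau-1$. Adding the two inequalities gives the claim. ∎

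### The upper bound

**Proposition 5.3.** If $Y$ is finite and $N\subset P(\xi)$ is finitely generated, then $\dim N\le h(\xi)$.

*Proof.* We use induction on $h(\xi)$. Let $(K,I)$ be the minimal pair of $Y$, and let $\mathfrak q$ be its $*$-prime. Choose a finitely generated $A_K^{\otimes n}\rtimes S_n$-submodule $W\subset\operatorname{Ind}L_w$ with $N\subset P(W)$. Let $N_i$ be a descending chain in $N$. By (2.2), $N_i$ and $KN_i$ agree in $\mathcal G(\mathfrak q)$.

Let $Z_0\subset L$ be the $K$-algebra generated by the elementary symmetric functions of $a(w_1),\dots,a(w_n)$, for $a\in I$. Such an $a$ acts by zero on each factor $\mathcal O(Y)$. So on $P(\xi)(S)$ these scalars are the actions of the elementary symmetric functions of the copies of $a$ in the slots of $S$. Thus every $\mathbf A_K$-submodule of $P(\xi)$ is $Z_0$-stable.

Every element of $A_K$ satisfies a monic equation modulo $I$, so $K[w]$ is finite over $Z_0$. Put $F=\operatorname{Frac}Z_0$. Then $FW$ is finite-dimensional over $F$, and $A_F$ acts on $P(FW)$ through a finite-dimensional quotient. By Proposition 3.4 over $F$, the module $FN_i/FN_{i+1}$ is torsion for large $i$. Fix such an $i$.

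Let $\delta$ be the determinant of a basis of $A_K/I$. Repeated use of (2.1) shows that every torsion element is killed by a $*$-power of $\delta$. Clearing denominators for generators of $N_i$, we find $0\neq\lambda\in Z_0$ that kills $KN_i/KN_{i+1}$ in $\mathcal G(\mathfrak q)$.

The object $M=P(W)/KN_{i+1}$ is noetherian, so $\ker\lambda\cap\lambda^lM=0$ for large $l$. Hence, in $\mathcal G(\mathfrak q)$, the factor $N_i/N_{i+1}$ is a subquotient of $P(W/\lambda^lW)$. By Lemma 4.2, the latter is filtered by submodules of modules $P(\xi'')$. Here each $\xi''$ is a proper specialization of $\xi$, up to permuting $w$. In particular, $h(\xi'')<h(\xi)$.

Let $0\neq N'\subset P(\xi')$ be a factor of $N_i/N_{i+1}$ as in Theorem 4.3. By Lemma 4.1 and Proposition 5.2, we have $h(\xi')\le h(\xi)$. Suppose equality holds. Then $N'$ is torsion-free for $\mathfrak q$. By the previous paragraph, some nonzero submodule of $N'$ is then a subquotient of some $P(\xi'')$. This gives $\mathfrak p(\xi'')\subset\mathfrak p(\xi')$, and so $h(\xi')\le h(\xi'')<h(\xi)$, a contradiction.

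Thus $h(\xi')<h(\xi)$ for all such factors. By induction, $\dim N_i/N_{i+1}<h(\xi)$. ∎

### The lower bound

**Proposition 5.4.** If $Y$ is finite and $0\neq N\subset P(\xi)$ is finitely generated, then $\dim N\ge t(\xi)+e^-(\xi)$.

*Proof.* Let $\mu(\xi)$ be the least dimension of such an $N$. Extending $L$ replaces $P(\xi)$ by a direct sum of copies of itself. So $\mu(\xi)$ depends only on the point of $\mathrm{Hilb}^r(X)\times X^n$ that $\xi$ defines.

*(a) If $\xi'$ is a proper specialization of $\xi$ in this scheme, then $\mu(\xi)>\mu(\xi')$.*

Take $L$ to be the residue field of $\xi$. Choose a discrete valuation ring $\mathfrak o$ of $L$ centred at $\xi'$, with uniformizer $\varpi$. The formula defining $P(\xi)$ makes sense over $\mathfrak o$. It gives a lattice $P_{\mathfrak o}$ with $P_{\mathfrak o}/\varpi P_{\mathfrak o}=P(\xi')$. Scale $N$ so that $N\subset P_{\mathfrak o}$.

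Let $K$ be the field of definition of $Y$, and let $Z_1$ be the image of $(A_K^{\otimes n})^{S_n}$ in $L$. Then $L$ is finite over $\operatorname{Frac}Z_1$, so this subfield contains nonzero elements $c$ of arbitrarily large valuation.

The module $W=\mathrm{top}_n(KN)\subset\operatorname{Ind}L_w$ is nonzero and $Z_1$-stable. So $W\cap cW\ne0$, and exactness of $\mathrm{top}_n$ gives $N\cap cN\ne0$. Hence all the modules $N\cap\varpi^jP_{\mathfrak o}$ are nonzero, while their intersection is zero. Infinitely many of their successive quotients are therefore nonzero, and these embed in $P(\xi')$. This proves (a).

*(b) Suppose $\emptyset\neq Y'\subset Y$ has colength one at the rational point $y$. Then $\mu(Y,w)>\min_j\mu(Y',(w,y^j))$, where $y^j$ denotes $j$ copies of $y$.*

Let $J\subset\mathcal O(Y)$ be the one-dimensional ideal of $Y'$. Let $F^j\subset P(\xi)$ be spanned by the tensors with at least $j$ factors in $J$. Summing over the orderings of these factors embeds $F^j/F^{j+1}$ in $P(Y',(w,y^j))$.

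Let $\delta$ be the determinant of elements of $A$ that form a basis of $\mathcal O(Y)$. It vanishes on $Y'$. So for $0\neq x\in N$, we have $0\ne\delta^{*j}*x\in N\cap F^j$. Since $\bigcap F^j=0$, (b) follows as in (a).

Now use induction on $r$. By (a), it suffices to show $\mu(Y,w)\ge e(Y)$ for $\bar k$-points $(Y,w)$. This is clear for $r=1$.

For $r>1$, choose $Y'$ and $y$ with $e(Y)=e(Y')+\tau$, where $\tau=\tau_y(Y)$. The subschemes of colength one at $y$ form a $\mathbf P^{\tau-1}$. Let $\tilde Y$ be the generic one, which specializes to $Y'$. By induction,
$$\mu(\tilde Y,(w,y^j))\ge\tau-1+e(Y')\qquad\text{for all }j.$$
Then (b) gives $\mu(Y,w)\ge e(Y)$. ∎

**Proof of Theorem C.** The lower bound follows from Proposition 5.4 and Lemma 4.1. For the upper bound, Theorem 4.3 filters any finitely generated $R/\mathfrak p$-module by submodules of modules $\Theta P(\xi')$ with $\mathfrak p\subset\mathfrak p(\xi')$. Now apply Propositions 5.2 and 5.3. ∎

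### Proof of Corollary D

**(1)** Let $X=\mathbf A^1$. Either $Y=X$ and $\mathfrak p=0$, or $Y$ is finite. For finite subschemes of $\mathbf P^1$, every $\tau_y$ equals $1$. So $e^\pm=\operatorname{length}Y-1$, and Theorems B and C give the assertions about nonzero primes. By Theorem 4.3, every finitely generated torsion $R$-module therefore has finite dimension.

We use the following general inequality, which is proved by induction on $\dim\Phi M$. Let $\Phi$ be an exact functor with $\Phi M\neq0$ noetherian, and suppose that all subquotients of $M$ killed by $\Phi$ have dimension $<\beta$. Then $\dim M\le\beta+\dim\Phi M$.

Finitely generated $\Gamma_n$-modules have dimension at most $n$. Applying the inequality to $\mathrm{top}_n$ shows, by induction on $n$, that finitely generated objects of degree $\leq n$ in $\mathrm{Mod}^{\rm gen}_R$ have bounded finite dimension. Applying it to the quotient functor then gives $\dim M<\omega+\omega$ for every finitely generated $R$-module $M$.

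Conversely, take $C=k[x]$. For $0\le j\le n$, put
$$W_j=\operatorname{Ind}k[x_1,\dots,x_n]/(x_{j+1},\dots,x_n).$$
For every $r$, the module $P(W_0)$ surjects onto $P(k,\operatorname{Spec}k[x]/(x^r),(0,\dots,0))$. So $\dim P(W_0)\ge\omega$. The powers of $x_j$ give an infinite descending chain in $P(W_j)$ with factors $P(W_{j-1})$. Hence $\dim P(W_n)\ge\omega+n$ for all $n$.

**(2)** The zero ideal corresponds to $K=k$, $Y=X$ and $m=0$. Its Hilbert scheme is a single point. So $t=0$ and $e^\pm=e(X_{\bar k})$.

**(3)** The scheme $\mathrm{Hilb}^r(\mathbf P^2)$ is irreducible of dimension $2r$ [Fog], and $\mathfrak p$ corresponds to its generic point.

By the Hilbert–Burch theorem, an ideal of finite colength with socle dimension $\tau$ in a two-dimensional regular local ring lies in $\mathfrak m^\tau$. So a subscheme of length $i$ satisfies $\tau_y(\tau_y+1)/2\le i$ at each point. This bounds $e^+$ by the stated sum.

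The bound is attained by a chain of monomial subschemes of $\mathbf A^2$. To obtain it, add monomials to the basis degree by degree, in lexicographic order within each degree. So $e^-=e^+$ equals the stated sum. ∎
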